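\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}
\title{Vehicle Routing Approximation Schemes Beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\sc Minimum Makespan Vehicle Routing}, vehicles stationed at depots must visit a set of clients so that the longest tour is as short as possible. Becker and Paul gave a polynomial-time approximation scheme (PTAS) for trees with a constant number of depots. We give a PTAS for all graphs of bounded treewidth, with any number of depots and vehicles. We also give a randomized quasi-polynomial-time approximation scheme for planar graphs, and more generally apex-minor-free graphs, with a constant number of depots and any number of vehicles. Under standard assumptions, neither result extends to any further minor-closed class, and the exponent in the first running time must grow with $1/\ep$ even for outerplanar graphs with one depot. Both schemes rest on one observation: excess length that is small on average in every small neighborhood can be redistributed so that it is small for every vehicle.
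\end{abstract}

\section{Introduction}

When a fleet of vehicles serves a set of clients in parallel, the work ends when the last vehicle returns. {\sc Minimum Makespan Vehicle Routing} models this situation. The input is an undirected graph $G=(V,E)$ on $n$ vertices with nonnegative edge lengths, a set of \emph{clients} in $V$, and a number $k_v\ge0$ of vehicles at each vertex $v$. Vertices with $k_v>0$ are \emph{depots}. A solution gives each vehicle a \emph{tour}, a closed walk through its own depot, so that every client is visited. The goal is to minimize the \emph{makespan}, the length of the longest tour.

Becker and Paul~\cite{BP} developed a framework for min-max routing problems in trees. Its principal application is a PTAS for this problem with one depot, which they extend to a constant number of depots. The number of vehicles is part of the input, and this is the source of the difficulty: each of many tours must be nearly optimal. We ask how far the restriction to trees can be lifted.

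\subsection{Main Contributions}

Our first result replaces trees by graphs of bounded treewidth and removes the bound on the number of depots.

\begin{theorem}\label{thm:tw}
For every $w\ge1$ and $\ep\in(0,\frac12]$, there is a deterministic algorithm with running time $n^{(1/\ep)^{O(w)}}$ that finds a $(1+\ep)$-approximation for {\sc Minimum Makespan Vehicle Routing} on graphs of treewidth at most $w$, with any number of depots and vehicles.
\end{theorem}

With few depots we can go much further, at the price of quasi-polynomial time. An \emph{apex graph} is a graph that can be made planar by deleting one vertex. Planar graphs exclude the apex graph $K_5$ as a minor.

\begin{theorem}\label{thm:planar}
Fix an apex graph $H$, a number of depots, and $\ep\in(0,\frac12]$. There is a randomized algorithm with running time $\exp\bigl((\log n)^{O(1/\ep^2)}\bigr)$ that, with probability at least $1-1/n$, finds a $(1+\ep)$-approximation for {\sc Minimum Makespan Vehicle Routing} on $H$-minor-free graphs, with any number of vehicles.
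\end{theorem}

By trying every fleet size, both theorems give bicriteria schemes for {\sc Distance-Constrained Vehicle Routing}: if $k$ tours of length at most $D$ from a depot suffice, we find at most $k$ tours of length at most $(1+\ep)D$.

The graph classes in both theorems are the largest possible among minor-closed classes. We abbreviate quasi-polynomial-time approximation scheme as QPTAS.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal G$ be a minor-closed class of graphs.
\begin{enumerate}
\item If $\mathrm P\ne\mathrm{NP}$, the problem with arbitrarily many depots has a PTAS on $\mathcal G$ if and only if $\mathcal G$ has bounded treewidth.
\item If NP does not have randomized quasi-polynomial-time algorithms, the problem with one depot has a randomized QPTAS on $\mathcal G$ if and only if $\mathcal G$ excludes an apex graph.
\end{enumerate}
\end{theorem}

The dependence on $\ep$ in Theorem~\ref{thm:tw} cannot be moved out of the exponent, already for treewidth two.

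\begin{theorem}\label{thm:noeptas}
On outerplanar graphs with one depot, there is no $(1+\ep)$-approximation with running time $f(\ep)n^{O(1)}$, for any computable $f$, unless $\mathrm{FPT}=\mathrm W[1]$. Under the Exponential Time Hypothesis (ETH) there is none with running time $f(\ep)n^{o(\ep^{-1}/\log\ep^{-1})}$.
\end{theorem}

At a high level, we give up tracking individual tours. For Theorem~\ref{thm:tw} (Section~\ref{sec:tw}), a dynamic program finds short route fragments and controls only their \emph{average} lengths. Random concatenation makes most of the resulting routes short, and a balancing lemma repairs the others. For Theorem~\ref{thm:planar} (Section~\ref{sec:planar}), we move the instance to a graph of small treewidth in such a way that the added length can be charged locally, and then apply the same lemma. The lower bounds are proved in Section~\ref{sec:lower}.

\subsection{Related Work}

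On stars the problem is makespan scheduling on identical machines, which has a PTAS~\cite{HS}. On trees, Chen and Marx~\cite{CM} gave a fixed-parameter algorithm with the makespan as parameter, and Becker and Paul~\cite{BP} gave the PTAS that we generalize. Their framework also treats capacity and regret as loads, whereas we treat only tour length. In the Euclidean plane there is a PTAS for a constant number of vehicles~\cite{MM}. In general metrics constant-factor approximations are known, for one depot~\cite{FHK} and for many~\cite{EGKRS}. We know of no published approximation scheme with an unbounded number of vehicles for graphs of treewidth two or for planar graphs.

For {\sc Distance-Constrained Vehicle Routing} on trees, Dufay, Mathieu and Zhou~\cite{DMZ} approximate the number of tours within about $1.691$ in pseudo-polynomial time, without violating the length bound. D\"oring et al.~\cite{Doring} study exact algorithms and hardness for routing problems parameterized by treewidth.

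More is known for {\sc Capacitated Vehicle Routing}, whose objective is the \emph{sum} of tour lengths. It has a PTAS on trees~\cite{MZ} and in the Euclidean setting~\cite{FGMRS}, and a QPTAS for bounded treewidth~\cite{JS}. Cohen-Addad, Le, Pilipczuk and Pilipczuk~\cite{CLPP} extended the QPTAS to all minor-free graphs by a random embedding into graphs of polylogarithmic treewidth, a bound recently improved by Le~\cite{Le}. We use their embedding. It preserves distances only in expectation, and Theorem~\ref{thm:dichotomy} shows that this alone cannot suffice for makespan.

\section{Preliminaries}\label{sec:prelim}

We write $d$ for distance in $G$. A \emph{route} in a metric space is a sequence of points, and its length $\ell(\cdot)$ is the sum of the distances between consecutive points. Let $\gamma=\Theta(\ep)$ be sufficiently small, with $1/\gamma\ge32$ a power of two. The constants hidden in $O(\gamma)$ are absolute.

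We first reduce to unit lengths. If $\Lambda$ is the largest distance from a client to its nearest depot, then $\Lambda\le OPT\le2n\Lambda$. The case $\Lambda=0$ is trivial. Otherwise, by trying a geometric sequence of values, we may assume we know $D_0\in[OPT,(1+\gamma)OPT]$. Some optimal solution has at most $n$ tours, each with at most $n^2$ edges. Let $D$ be the smallest power of two exceeding both $n^2/\gamma$ and a large constant that depends on $\gamma$ (in Section~\ref{sec:tw}, $\gamma^{-8}$ suffices). Delete the edges longer than $D_0$, and replace each remaining edge of length $\ell$ by a path of $\lfloor(1-\gamma)D\ell/D_0\rfloor+1$ unit edges.

The new graph has at most $D^2$ vertices and a solution of makespan at most $D$. Any solution of makespan $(1+O(\gamma))D$ in it yields a $(1+O(\gamma))$-approximation for the input. Subdivision does not increase treewidth. It also preserves $H$-minor-freeness once $H$ is enlarged to an apex graph of minimum degree at least three. Components can be treated separately.

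From now on, then, $G$ is connected with unit lengths, and there is a \emph{reference solution} with at most $n$ tours. Each has exactly $D$ \emph{steps}, where a step traverses an edge or waits in place. We put $\tau=\gamma D$.

We use three known results. Given a totally ordered partition of $V$, a part $Y$ is \emph{weakly $L$-reachable} from a part $X$ if some path of length at most $L$ joins $X$ to $Y$ and avoids all parts earlier than $Y$.

\begin{fact}[Bourneuf and Pilipczuk~\cite{BoP}]\label{fact:wcol}
Given a tree decomposition of $G$ of width $w$ and numbers $L>r>0$, one can compute in polynomial time an ordered partition of $V$ into parts of diameter at most $r$, measured in $G$, such that at most $(w+1)2^{w+1}\binom{w+1+\lceil2L/r\rceil}{w+1}$ parts are weakly $L$-reachable from any part.
\end{fact}

\begin{fact}[Demaine and Hajiaghayi~\cite{DH}]\label{fact:ltw}
For a fixed apex graph $H$, every unweighted $H$-minor-free graph of radius $r\ge1$ has treewidth $O(r)$.
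\end{fact}

\begin{fact}[Cohen-Addad et al.~\cite{CLPP}]\label{fact:embed}
Fix $H$. Given a connected unweighted $H$-minor-free graph $G$ and $\eta>0$, a randomized polynomial-time algorithm constructs a weighted graph $G^*$ of treewidth $(\eta^{-1}\log|V|)^{O(1)}$ and a map $\phi:V\to V(G^*)$ with the following property. For all $u,v$, the distance between $\phi(u)$ and $\phi(v)$ is always at least $d(u,v)$, and is at most $(1+\eta)d(u,v)$ in expectation.
\end{fact}

\section{Framework Overview}\label{sec:framework}

\subsection{Simplifying the Solution Structure}

As in~\cite{BP}, each of our schemes consists of a structure theorem and a dynamic program. In a tree, Becker and Paul arrange that at most two vehicles serve clients in each cluster. With treewidth two, many vehicles may travel between the same two vertices along parallel paths, each collecting different clients at no extra cost. We therefore simplify in another way.

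We view each tour as $1/\gamma$ \emph{legs}, each meant to have length about $\tau$. We allow some legs to be much too long, provided that their excess can be charged to nearby legs at a rate of $O(\gamma^2\tau)$ per leg. This is a condition on sums of lengths, and so it can be established by arguments about expectations.

\subsection{Balancing Lemma}

The next lemma turns this condition into a bound for every vehicle. It plays the role of the reassignment lemma of~\cite{BP}.

\begin{lemma}\label{lem:balance}
Consider a set of routes in a finite metric space, each a concatenation of $1/\gamma$ legs. Suppose the two ends of every leg are within distance $t\le2\tau$. Suppose also that we are given charges $c(a,b)\ge0$ on ordered pairs of legs such that
\begin{enumerate}
\item $\sum_bc(a,b)\ge\ell(a)-t$ for every leg $a$;
\item $\sum_ac(a,b)\le6\gamma^2\tau$ for every leg $b$;
\item if $c(a,b)>0$, every point of $a$ is within $6\tau$ of the first point of $b$.
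\end{enumerate}
Then in polynomial time each route can be replaced by one of length at most $t/\gamma+313\tau$ that has the same ends and visits the ends of all its legs, so that every point visited before is still visited by some route.
\end{lemma}

\begin{proof}
Call a leg $a$ \emph{heavy} if $x_a=\ell(a)-t$ exceeds $\gamma\tau$. Replace each heavy leg by a direct move between its ends. Every route now has length at most $t/\gamma+\tau$.

Split the point sequence of each heavy leg $a$ greedily into maximal consecutive blocks of length at most $\tau$. Every block but the last, together with the move that follows it, is longer than $\tau$. The number of blocks is therefore at most
\[
\ell(a)/\tau+1\le x_a/\tau+3\le\frac{4x_a}{\gamma\tau}.
\]
Assign each block of $a$ fractionally to the legs $b$, in proportion to $c(a,b)$. By conditions 1 and 2, leg $b$ receives at most $\sum_a4c(a,b)/(\gamma\tau)\le24\gamma$ blocks, so each route receives at most $24$. By integrality of bipartite flows, we can assign each block wholly to a route that received a positive fraction of it, with at most $24$ blocks per route. By condition 3, the route can visit such a block by a detour of length at most $13\tau$ from the first point of one of its legs.
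\end{proof}

\section{Customizing the Framework: Bounded Treewidth}\label{sec:tw}

In this section we prove Theorem~\ref{thm:tw}. Set $q=\gamma^{-6}$, $\sigma=\tau/q$ and $\rho=\gamma\sigma$; these are integers. Each leg will be cut into $q$ \emph{segments} of $\sigma$ steps. In place of the clusters of~\cite{BP} we use overlapping regions, at the three scales $D$, $\tau$ and $\sigma$.

\begin{lemma}\label{lem:hubs}
For each $L>0$ one can compute a family $\mathcal R_L$ of connected vertex sets, called \emph{regions}, each with a \emph{hub} in $V$, such that:
\begin{enumerate}
\item every vertex lies in $\gamma^{-O(w)}$ regions;
\item every region lies within distance $2L$ of its hub;
\item every walk of length at most $L$ lies in some region and passes within $\gamma L$ of that region's hub.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:wcol} with $r=\gamma L$. For a part $Y$, let $W_Y$ be the set of vertices joined to $Y$ by a path of length at most $L$ that avoids earlier parts. Each component of $G[W_Y]$ is a region, and its hub is an arbitrary vertex of $Y$. The first two properties are immediate. For the third, take the earliest part $Y$ that the walk meets.
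\end{proof}

\subsection{Structure Theorem}

A \emph{type} is a tuple $z=(R_1,j,i,R_2,s,R_3,g,U)$ describing a segment:
\begin{itemize}
\item $R_1\in\mathcal R_D$ is the region of its tour, and $j\in\{1,\dots,1/\gamma\}$ is the index of the leg of that tour that starts at the depot;
\item $i\in\{1,\dots,1/\gamma\}$ and $R_2\in\mathcal R_\tau$ are the index and region of its leg;
\item $s\in\{1,\dots,q\}$ and $R_3\in\mathcal R_\sigma$ are its own index and region, and $g\in\{0,\dots,1/\gamma\}$ records when it passes the hub $h_z$ of $R_3$;
\item $U$ is a component of $G[R_1\cap R_2\cap R_3]$.
\end{itemize}
Each vertex lies in the set $U$ of only $\gamma^{-O(w)}$ types. We call $(R_1,j,i,R_2)$ the \emph{bundle} of $z$. Put
\[
t_z^-=g\rho+2\rho,\qquad t_z^+=\sigma-g\rho+2\rho .
\]
Both are at most $2\sigma$, and their sum is $\sigma+4\rho$.

An \emph{arm} of type $z$ is a route $h_z,u_0,\dots,u_m$ in which $u_0,\dots,u_m$ is a walk in $G[U]$. Its \emph{tip} is $u_m$. A \emph{sketch} consists, for every type $z$, of a multiset $A_z^-$ of \emph{backward} arms and a multiset $A_z^+$ of \emph{forward} arms, of the same size $N_z\le n$, subject to these conditions.
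\begin{enumerate}
\item[(S1)] For each sign, the tips of $A_z^\pm$ are within distance $t_z^\pm$ of $h_z$, and the total length of $A_z^\pm$ is at most $N_zt_z^\pm$.
\item[(S2)] Within each bundle and for each $s<q$, the forward arms with index $s$ and the backward arms with index $s+1$ have the same multiset of tips.
\item[(S3)] For each $(R_1,j)$ and each $i<1/\gamma$, the forward arms with leg and segment indices $(i,q)$ and the backward arms with indices $(i+1,1)$ have the same multiset of tips.
\item[(S4)] Backward arms with $(i,s)=(1,1)$ and forward arms with $(i,s)=(1/\gamma,q)$ have their tips within $2\tau$ of the hub of $R_1$.
\item[(S5)] For each vertex $v$, at most $k_v$ backward arms with $(i,s)=(j,1)$, over all types, have tip $v$.
\item[(S6)] Every client lies on the walk of some arm.
\end{enumerate}
A sketch does not say which arms belong to the same vehicle, and it bounds their lengths only on average. This is nevertheless enough.

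\begin{theorem}\label{thm:sketch}
A sketch exists, and from any sketch one can compute a solution of makespan $(1+O(\gamma))D$ in time $D^{\gamma^{-O(w)}}$.
\end{theorem}

We first prove existence, and then turn a sketch into legs in two steps.

\begin{lemma}\label{lem:exists}
The reference solution yields a sketch.
\end{lemma}

\begin{proof}
Cut each tour into legs of $\tau$ steps, starting at its depot. Choose $R_1$ for the tour by Lemma~\ref{lem:hubs}(3). The tour passes within $\tau$ of the hub of $R_1$, so some leg starts within $2\tau$ of it. Number the legs cyclically beginning with that one, and let $j$ be the index of the leg that was cut first.

Choose $R_2$ for each leg and $R_3$ for each segment $v_0,\dots,v_\sigma$ in the same way, and let $U$ be the component containing the segment. Some $v_x$ is within $\rho$ of the hub $h$ of $R_3$. With $g=\lfloor x/\rho\rfloor$ we have $d(h,v_{g\rho})\le2\rho$. The segment contributes the backward arm $h,v_{g\rho},\dots,v_0$ and the forward arm $h,v_{g\rho},\dots,v_\sigma$, with waiting steps omitted. Their lengths are at most $t_z^-$ and $t_z^+$, which gives (S1). The other conditions hold by construction, and each tour contributes at most one segment of each type.
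\end{proof}

\begin{lemma}\label{lem:cap}
In any sketch, each multiset $A_z^\pm$ can be replaced by $N_z$ routes from $h_z$, with the same tips and together visiting the same points, whose lengths are at most $3\sigma/\gamma$ and have mean $\mu_z^\pm\le t_z^\pm+8\rho$.
\end{lemma}

\begin{proof}
Let $p=\sigma/\gamma$. While some arm $h_z,u_0,\dots,u_m$ has $m>p$, split it into the closed route $h_z,u_0,\dots,u_p,h_z$ and the arm $h_z,u_p,\dots,u_m$. Since $U$ lies within $2\sigma$ of $h_z$, a split adds at most $4\sigma$ to the total length. The walks initially have at most $2\sigma N_z$ edges in total, so there are at most $2\gamma N_z\le N_z$ splits. Prepend the closed routes to distinct arms. The mean grows by at most $8\gamma\sigma=8\rho$, and every length is at most $2p+6\sigma\le3\sigma/\gamma$.
\end{proof}

We continue to call these routes arms. The next proof reads a random route forward for one half of its error and backward for the other half. This idea is borrowed from the work of Naor, Peres, Schramm and Sheffield on Markov type~\cite{NPSS}.

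\begin{lemma}\label{lem:legs}
Let $t=(1+20\gamma)\tau$. After Lemma~\ref{lem:cap} is applied, the arms of any bundle can be concatenated into some number $N$ of legs, using every arm once, so that the ends of each leg are within distance $t$ and
\[
\sum_a\max\{0,\ell(a)-t\}\le6\gamma^2\tau N .
\]
The legs start at the tips of the backward arms with $s=1$ and end at the tips of the forward arms with $s=q$.
\end{lemma}

\begin{proof}
Arrange the arms of the bundle in $2q$ layers. Layer $2s-1$ holds the backward arms with index $s$, traversed from tip to hub, and layer $2s$ holds the forward arms with index $s$. For each type $z$, choose a bijection between $A_z^-$ and $A_z^+$. For each $s<q$ and each vertex $v$, choose a bijection between the arms with tip $v$ in layer $2s$ and those in layer $2s+1$; this is possible by (S2). The bijections link the arms into $N$ legs, each with one arm per layer. By the bound on tips in (S1), the ends of every leg are within distance $q(\sigma+4\rho)\le t$.

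Now choose all bijections independently and uniformly, and let $\alpha_1,\dots,\alpha_{2q}$ be the arms of a uniformly chosen leg. Let $z_s$ be the common type of $\alpha_{2s-1}$ and $\alpha_{2s}$, and put
\[
X^+=\sum_{s=1}^q\bigl(\ell(\alpha_{2s})-\mu_{z_s}^+\bigr),\qquad
X^-=\sum_{s=1}^q\bigl(\ell(\alpha_{2s-1})-\mu_{z_s}^-\bigr).
\]
The leg has length at most $q(\sigma+20\rho)+X^++X^-=t+X^++X^-$.

We can generate the leg by choosing $\alpha_1$ uniformly and revealing the bijections layer by layer. Given $\alpha_1,\dots,\alpha_{2s-1}$, the arm $\alpha_{2s}$ is then uniform in $A_{z_s}^+$. So the terms of $X^+$ have mean zero and are uncorrelated. We can equally generate the leg backward from a uniform $\alpha_{2q}$. Given $\alpha_{2s},\dots,\alpha_{2q}$, the arm $\alpha_{2s-1}$ is uniform in $A_{z_s}^-$, so the same holds for $X^-$. Every term has absolute value at most $3\sigma/\gamma$, and hence
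\[
\mathbb E|X^\pm|\le\sqrt{\mathbb E(X^\pm)^2}\le\frac{3\sigma\sqrt q}{\gamma}=3\gamma^2\tau .
\]
The claimed inequality therefore holds in expectation.

To achieve it deterministically, fix the bijections one pair at a time without increasing the conditional expectation of its left side. That expectation is a sum over at most $N^{2q}$ sequences of arms, and the probability that a given sequence forms a leg is a product of $2q-1$ explicit factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Existence is Lemma~\ref{lem:exists}. Given a sketch, apply Lemmas~\ref{lem:cap} and~\ref{lem:legs}. By (S3), the legs with a given $(R_1,j)$ can be linked into routes of $1/\gamma$ legs each. For legs $a,b$ of a common bundle with $N$ legs, set $c(a,b)=\max\{0,\ell(a)-t\}/N$, and set all other charges to zero. All points of a bundle lie within $2\tau+2\sigma\le3\tau$ of the hub of $R_2$. Thus Lemma~\ref{lem:balance} applies and gives routes of length $(1+O(\gamma))D$, which visit all clients by (S6). By (S4), each route can be closed at cost at most $4\tau$. Give it to a vehicle stationed at the first point of its $j$th leg. By (S5), there are enough vehicles.
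\end{proof}

\subsection{Dynamic Program}

The following lemma completes the proof of Theorem~\ref{thm:tw}. It uses the standard method of storing partial sums of constraints along a tree decomposition; see~\cite{GOR}.

\begin{lemma}
A sketch can be found in time $D^{\gamma^{-O(w)}}$.
\end{lemma}

\begin{proof}
We first describe sketches by an integer program with variables in $\{0,\dots,D^2\}$. Fix a type and a sign. For $v\in U$, let $x(v)$ and $y(v)$ count the arms whose walks start and end at $v$. For each oriented edge $(u,v)$ of $G[U]$, let $f(u,v)$ count its traversals. A second flow $x',y',f'$, with $y'(v)\in\{0,1\}$, certifies that vertices are visited. We require
\begin{align*}
x(v)+\sum_uf(u,v)&=y(v)+\sum_uf(v,u), & x'(v)&\le D^2x(v),\\
x'(v)+\sum_uf'(u,v)&=y'(v)+\sum_uf'(v,u), & f'(u,v)&\le D^2f(u,v).
\end{align*}
The number of arms is $\sum_vx(v)$ and their total length is $\sum_vd(h_z,v)x(v)+\sum f(u,v)$. So the conditions on $N_z$ and (S1)--(S5) are linear. For (S6), we require that the variables $y'(v)$ of each client $v$ sum to at least one over all types and signs.

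A sketch gives a solution of this program: send one unit of the second flow to each visited vertex, along a simple path inside an arm that visits it. Conversely, take a solution and fix a type and a sign. Form a directed multigraph with $f(u,v)$ arcs from $u$ to $v$, and a new vertex $*$ with $x(v)$ arcs to $v$ and $y(v)$ arcs from $v$. Every vertex has equal in-degree and out-degree. By the second flow, the component of $*$ contains every $v$ with $y'(v)=1$. Cutting an Euler tour of that component at $*$ gives arms with the prescribed tips and at most the prescribed total length. These arms form a sketch.

Every variable belongs to a vertex or an edge. The constraints $f'\le D^2f$ concern a single edge. Give each other constraint a \emph{scope}: the set $U$ if it concerns the number or total length of the arms of a type, and otherwise $\{v\}$, where $v$ is the vertex it concerns. Scopes are connected, and every variable of a constraint belongs to a vertex of its scope or to an edge incident to it. For some $\beta=\gamma^{-O(w)}$, each vertex lies in the scopes of at most $\beta$ nontrivial constraints, and each vertex or edge has at most $\beta$ variables.

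Compute a rooted binary tree decomposition of width $w$, and assign every vertex and edge to one bag containing it. The bags meeting a scope form a subtree, which includes all bags to which variables of that constraint are assigned. A \emph{configuration} at a node lists, for each of the at most $(w+1)\beta$ constraints whose scope meets its bag, the contribution of the variables assigned at or below the node. Each entry is an integer of absolute value at most $\beta D^{O(1)}$.

At each node we try all pairs of stored configurations of its children and all values of the variables assigned to it. We check the single-edge constraints there, and also every constraint whose subtree is rooted there. If all hold, we store the resulting configuration. The program is feasible exactly when the root stores a configuration, and the total time is $(\beta D)^{O(w\beta)}$.
\end{proof}

The scheme also applies when a fleet of $k$ vehicles may be distributed freely among the depots. The number of tours equals the number of backward arms with $(i,s)=(1,1)$. Bounding it adds one constraint with scope $V$, and we find the least feasible bound in each component.

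\section{Generalizing to Planar and Apex-Minor-Free Graphs}\label{sec:planar}

We now prove Theorem~\ref{thm:planar}. Delete all vertices farther than $D$ from every depot, and again treat components separately. As the number of depots is fixed, $G$ then has diameter $O(D)$. Put
\[
\lambda=\log_2D,\quad K=(2\lambda+1)^2,\quad
\rmax=\Bigl\lfloor\frac{\gamma\tau}{16\lambda}\Bigr\rfloor,\quad
\rmin=\Bigl\lfloor\frac{\rmax}{(K+1)^{1/\gamma^2}}\Bigr\rfloor .
\]
In this section \emph{polylogarithmic} means $\lambda^{O(1/\gamma^2)}$, and \emph{quasi-polynomial} means exponential in such a quantity. For $D$ large enough, $\rmin\ge1$ and $D/\rmin$ is polylogarithmic.

\subsection{Clustering the Graph}

\begin{lemma}\label{lem:pieces}
In quasi-polynomial time one can assign to each vertex a \emph{portal} within distance $\rmin$, partition the portals into \emph{pieces}, and arrange the pieces in a rooted tree $\mathcal T$, so that the following hold. Here the \emph{home} of a vertex is the piece containing its portal, and every piece is its own ancestor.
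\begin{enumerate}
\item Every walk has a vertex whose home is an ancestor of the homes of all its vertices.
\item The pieces on a root-to-leaf path contain polylogarithmically many portals.
\item Every piece has diameter at most $\tau$.
\item For every vertex $v$, at most $K$ ancestors $P$ of its home have $d(v,P)\le2\rmax$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a breadth-first search tree, delete the parent edge of each vertex whose depth is a positive multiple of $\rmin$. Call the components \emph{cells}, and let the top vertex of a cell be the portal of all its vertices. Contracting the cells gives an $H$-minor-free graph of radius $O(D/\rmin)$. By Fact~\ref{fact:ltw}, its treewidth is polylogarithmic. So it has a nonempty \emph{separator} of polylogarithmic size whose removal leaves components of at most half the size. Find one by exhaustive search and recurse on the components. There are at most $2\lambda+1$ levels.

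We split the portals of each separator into pieces by ball carving, in the style of~\cite{AP}. At the start of a round, all its portals not yet in a piece are available. Pick an available portal $p$ and let $B_i$ be the set of available portals within $4i\rmax$ of $p$. Take the least $i\ge0$ with $|B_{i+1}|\le2|B_i|$, make $B_i$ a piece, and make $B_{i+1}$ unavailable. The round ends when nothing is available. Since $2^i\le|B_i|\le D^2$, pieces have diameter at most $16\lambda\rmax\le\tau$. Each round places at least half of the remaining portals, so there are at most $2\lambda+1$ rounds. Pieces from one round are more than $4\rmax$ apart.

Arrange the pieces of a separator in a path, and hang the trees of the remaining components below it. Adjacent vertices have homes of which one is an ancestor of the other, and property 1 follows by induction along the walk. Property 2 follows from the bounds on separator size and levels. For property 4, at most one ancestor from each level and round is within $2\rmax$ of $v$.
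\end{proof}

Suppose each piece $P$ is given an integer \emph{radius} $r_P\in[\rmin,\rmax]$. Working down $\mathcal T$, let $V_P$ consist of the vertices whose home is a descendant of $P$ and that are not in the cluster of a proper ancestor of $P$. The \emph{cluster} of $P$ is
\[
X_P=\{v\in V_P:d(v,P)\le r_P\}.
\]
Every vertex is within $\rmin$ of its home, so the clusters partition $V$.

Draw $3\lambda$ independent embeddings of $G$ from Fact~\ref{fact:embed} with $\eta=\gamma^2$. A \emph{host graph} $G'$ is specified by choosing, for each piece $P$, a radius and one of these embeddings. It contains a private copy $(G_P,\phi_P)$ of the embedding chosen for each $P$. It also has a new vertex $\hat p$, called a \emph{gate}, for every portal $p$, and a separate gate for every depot. If $\hat p$ is the gate of a depot, or of a portal in an ancestor of $P$, it is joined to every vertex $\phi_P(v)$ by an edge of length $d(p,v)$.

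A vertex $v\in X_P$ is represented in $G'$ by $\phi_P(v)$. The clients of $G'$ are the representatives of the clients, and its depots are the depot gates. Let $d'(u,v)$ be the distance in $G'$ between the representatives of $u$ and $v$.

\begin{lemma}\label{lem:additive}
In every host graph, $d(u,v)\le d'(u,v)\le d(u,v)+6\rmax$ for all $u,v$. Every solution in $G'$ yields a solution in $G$ of no greater makespan.
\end{lemma}

\begin{proof}
Label $\hat p$ by $p$ and $\phi_P(v)$ by $v$. Cutting a walk at the gates shows that a walk between labeled vertices is at least as long as the distance in $G$ between the labels. This gives the lower bound and the last claim.

Let $u\in X_P$ and $v\in X_Q$, and take portals $p_u\in P$ and $p_v\in Q$ within $\rmax$ of $u$ and $v$. Apply Lemma~\ref{lem:pieces}(1) to a shortest $u$--$v$ path, obtaining a vertex $x$ with home $Z$ and portal $p_x$. Both $P$ and $Z$ are ancestors of the home of $u$. So $\hat p_u$ and $\hat p_x$ are both joined to the copy belonging to the lower of $P$ and $Z$, and their distance is at most $d(p_u,p_x)$. The same holds for $\hat p_x$ and $\hat p_v$. Hence
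\[
d'(u,v)\le d(u,p_u)+d(p_u,p_x)+d(p_x,p_v)+d(p_v,v)\le d(u,v)+4\rmax+2\rmin.\qedhere
\]
\end{proof}

\subsection{Structure Theorem}

\begin{theorem}\label{thm:host}
With probability at least $1-1/D$, some host graph has a solution of makespan $(1+O(\gamma))D$.
\end{theorem}

We choose the radii by region growing~\cite{GVY}, carried out on a logarithmic scale. Let $m_P(r)$ be the number of steps of the reference solution that have both ends in $V_P$ and at least one end within distance $r$ of $P$.

\begin{lemma}\label{lem:radii}
The radii can be chosen so that, for every piece $P$,
\[
r_P\bigl(m_P(r_P)-m_P(r_P-1)\bigr)\le\gamma^2\bigl(m_P(r_P)+m_P(\rmax)/K\bigr).
\]
\end{lemma}

\begin{proof}
Choose them from the root down, so that $V_P$ is known when $P$ is reached. Put $M(r)=m_P(r)+m_P(\rmax)/K$. If no radius works, then $M$ is positive, and for all $r\in[\rmin,\rmax]$,
\[
M(r)>(1+\gamma^2/r)M(r-1)\ge(1+1/r)^{\gamma^2}M(r-1).
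\]
Multiplying gives $M(\rmax)/M(\rmin-1)>(\rmax/\rmin)^{\gamma^2}\ge K+1$. But by the definition of $M$ this ratio is at most $K+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Fix radii as in Lemma~\ref{lem:radii}. They do not depend on the sampled embeddings. The \emph{increase} of a step $uv$ is $d'(u,v)-d(u,v)\ge0$. We attribute every step to a piece.

Suppose the ends of a step lie in different clusters $X_P$ and $X_Q$. By Lemma~\ref{lem:pieces}(1), $P$ and $Q$ are both ancestors of the lower of the two homes. Name them so that $P$ is above $Q$, with $u\in X_P$ and $v\in X_Q$, and attribute the step to $P$. Then $v\in V_P\setminus X_P$, so $d(u,P)=r_P$ and $d(v,P)=r_P+1$. Thus $P$ receives at most $m_P(r_P)-m_P(r_P-1)$ such steps. Routing through the gate of a portal of $P$ nearest to $u$ shows that each has increase at most $2r_P$.

Attribute also to $P$ the steps with both ends in $X_P$. There are at most $m_P(r_P)$ of them. By Markov's inequality, a sampled embedding lengthens them by a total of at most $2\gamma^2m_P(r_P)$ with probability at least $1/2$. There are $3\lambda$ samples and at most $D^2$ pieces. So with probability at least $1-1/D$ every piece has such a sample, and we choose it.

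The total increase attributed to $P$ is now at most
\[
4\gamma^2m_P(r_P)+2\gamma^2m_P(\rmax)/K .
\]
Pay for it by charging at most $4\gamma^2$ to each step counted in $m_P(r_P)$, and at most $2\gamma^2/K$ to each step counted in $m_P(\rmax)$. The pieces that charge a given step lie on one root-to-leaf path. The step is counted in $m_P(r_P)$ for at most one $P$, because one of its ends then lies in $X_P$ and hence in no $V_Q$ below $P$. It is counted in $m_P(\rmax)$ for at most $K$ pieces, by Lemma~\ref{lem:pieces}(4). So every step is charged at most $6\gamma^2$.

Cut the reference tours into legs of $\tau$ steps, and regard them as routes in $(V,d')$. Let $c(a,b)$ be the part of the increase of steps of $a$ that is paid by steps of $b$. Let $t=\tau+6\rmax\le(1+\gamma)\tau$. By Lemma~\ref{lem:additive}, the ends of each leg are within distance $t$. Conditions 1 and 2 of Lemma~\ref{lem:balance} hold by construction. If $c(a,b)>0$, both legs come within $\rmax$ of the same piece in $G$. Their points are then within $3\tau+2\rmax$ of each other in $d$, and within $3\tau+8\rmax\le6\tau$ in $d'$. So condition 3 holds too, and we obtain tours of $d'$-length $(1+O(\gamma))D$. Each passes through the representative of its depot, which is at distance zero from the depot gate.
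\end{proof}

\subsection{Dynamic Program}

The good host graph depends on the unknown reference solution, so we optimize over all host graphs at once. As in other quasi-polynomial routing schemes, such as~\cite{JS}, we count partial routes by rounded size. Together with Theorem~\ref{thm:host} and Lemma~\ref{lem:additive}, the next lemma proves Theorem~\ref{thm:planar}.

\begin{lemma}
If some host graph has a solution of makespan at most $D'\in[D,2D]$, one can find in quasi-polynomial time a host graph and a solution in it of makespan $(1+O(\gamma))D'$.
\end{lemma}

\begin{proof}
First fix a host graph. An \emph{elimination tree} of a graph is a rooted tree on its vertices such that every edge joins a vertex to one of its ancestors. Removing balanced separators recursively gives an elimination tree of polylogarithmic depth for each sampled embedding. In $\mathcal T$, replace each piece $P$ by a path of its gates, and hang the elimination tree of $G_P$ and the subtrees of the children of $P$ below the last gate. Put the depot gates in a path above the root. This is an elimination tree of $G'$, and its depth has a polylogarithmic bound $\Delta$ that is independent of the choices.

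We may assume that the solution has at most $n$ tours, each a concatenation of at most $n+1$ shortest paths. Each then has at most $J=D^{O(1)}$ edges. Round all edge lengths up to multiples of $\theta=\gamma/J$, which adds at most $\gamma$ to a tour. Call a number \emph{round} if it is at most $3D$ and is either zero or $\theta(1+\gamma/\Delta)^i$ for an integer $i\ge0$. There are polylogarithmically many round numbers.

A \emph{configuration} at a non-depot node $x$ is a multiset of at most $nJ$ triples $(u,v,t)$, where $u,v$ are proper ancestors of $x$ and $t$ is round. It asserts that there are walks, one from $u$ to $v$ of length at most $t$ for each triple, that together visit every client in the subtree of $x$. There are quasi-polynomially many configurations. We store at $x$ all those obtainable as follows.
\begin{enumerate}
\item Take the multiset union of one stored configuration from each child.
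\item Add triples for any traversals of edges between $x$ and its proper ancestors, rounding their lengths up. If $x$ is a client, require that it now be an end of some triple.
\item Partition the triples into chains, in which each triple starts where the previous one ends, and whose two ends are proper ancestors of $x$. Replace each chain by one triple, rounding its total length up.
\end{enumerate}
Intermediate multisets are also limited to $nJ$ triples. Step 1 is performed one child at a time. Step 3 is performed one triple at a time, remembering the unused triples, the finished triples, and the multiset and ends of the current chain. Both take quasi-polynomial time. At the top we form closed chains in the same way, at most $k_v$ at the gate of each depot $v$, and minimize the longest.

By induction, the assertion of every stored configuration is true. Conversely, cut the given tours at all visits to proper ancestors of $x$, and call the parts that enter the subtree of $x$ the \emph{$x$-excursions}. They are obtained by chaining the excursions of the children of $x$ and the traversals of edges between $x$ and its proper ancestors. By induction, some stored configuration describes the $x$-excursions. Each length is rounded at most $\Delta+1$ times in all, so it is overestimated by a factor of at most $(1+\gamma/\Delta)^{\Delta+1}\le e^{2\gamma}$.

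It remains to search over host graphs. The clients in $G_P$ are determined by the embedding of $P$ and the radii of its ancestors. We compute the tables of the gates of $P$ and the nodes of $G_P$ separately for each choice of these data. By Lemma~\ref{lem:pieces}(2), there are quasi-polynomially many choices. At the first gate of $P$, we take the union of the tables over the radius and embedding of $P$, keeping the radii of proper ancestors fixed. Disjoint subtrees make choices for disjoint sets of pieces. So every final entry is realized in a single host graph, and every host graph is considered.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Larger Graph Classes}

\begin{lemma}\label{lem:apx}
It is NP-hard to approximate the makespan within a factor less than $7/6$ on planar graphs with many depots, or less than $5/4$ on apex graphs with one depot.
\end{lemma}

\begin{proof}
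Satisfiability is NP-complete for formulas with a planar incidence graph in which each variable occurs in three clauses, twice positively and once negatively~\cite{DJPSY}. Make each clause a client and each variable $x$ a depot with one vehicle. Join a new vertex $x'$ to $x$ and to its two positive clauses by unit edges. Join $x$ to its negative clause by an edge of length $3$. The graph is planar.

A tour of length $6$ from $x$ can visit both positive clauses, or the negative one. Clauses not containing $x$ are at distance at least $4$ from $x$. A tour visiting a positive and a negative clause has length at least $2+2+3=7$. So the optimum is at most $6$ if the formula is satisfiable, and at least $7$ otherwise.

It is NP-complete to decide whether a planar graph on $3k$ vertices can be partitioned into connected triples~\cite{DF}. Make every vertex a client, add a depot with $k$ vehicles adjacent to all of them, and use unit lengths. A tour of length at most $4$ visits at most three clients, and visits three only along a path. So the optimum is $4$ if the partition exists, and at least $5$ otherwise.
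\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
A minor-closed class of unbounded treewidth contains every planar graph~\cite{RS}, and a class that excludes no apex graph contains them all. Now combine Theorems~\ref{thm:tw} and~\ref{thm:planar} with Lemma~\ref{lem:apx}.
\end{proof}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:noeptas}]
In {\sc Unary Bin Packing}, items of positive integer sizes $s_1,\dots,s_m$, written in unary, must be packed into $b\ge2$ bins of capacity $B$. Jansen, Kratsch, Marx and Schlotter~\cite{JKMS} proved that this is W[1]-hard with parameter $b$, and that under ETH it cannot be solved in time $f(b)N^{o(b/\log b)}$ on inputs of size $N$. By adding unit items we may assume $\sum_is_i=bB$.

For item $i$, build a path of $b-1$ consecutive blocks, each with $4s_i$ edges. Mark the $b$ vertices at the ends of blocks and number them $1,\dots,b$ along the path. Label the edges of block $l$ by repeating $+l,0,-l,0$ a total of $s_i$ times. If marked vertex $j$ is removed, the rest of the path has a unique perfect matching. It uses each of the labels $+l$ and $-l$ exactly $s_i$ times for every $l<j$, and otherwise only the label $0$. We interpret this as putting item $i$ in bin $j$.

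Let $T$ be the multiset with $(b-l)B$ copies of each of $+l$ and $-l$ for $1\le l<b$, and with $b(b-1)B$ zeros. The matchings together have $2b(b-1)B=|T|$ edges. Their labels form $T$ exactly when, for every $l$, the items in bins above $l$ have total size $(b-l)B$. This holds exactly when every bin has load $B$.

Join the depot to each marked vertex by an edge of length $10b-1$, and to each other path vertex by an edge of length $10b$. Give a path edge with label $x$ the length that makes its triangle with the depot have length $30b+x$. All these edges have length at least $9b$. Create a \emph{budget} $30b+x$ for each $x\in T$, and $m$ further budgets $20b-2$. For each budget $\beta$, add one vehicle, and attach a leaf to the depot by an edge of length $(70b-\beta)/2$. All vertices except the depot are clients. The graph consists of fans and leaves sharing the depot, so it is outerplanar.

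A packing gives a solution of makespan $70b$: each vehicle serves one leaf, together with a matching edge or a removed vertex that uses its budget exactly.

Conversely, suppose the makespan is at most $70b$. Budgets are less than $31b$, so no vehicle visits two leaves, and thus each visits exactly one. The rest of its tour fits within that leaf's budget, and so has at most three edges. A vehicle with budget $20b-2$ visits at most one path vertex, which must be marked. Any other vehicle visits at most two, and visits two only along a triangle. There are $2|T|+m$ path vertices, so they are partitioned into $m$ marked vertices and $|T|$ edges. Each of the $m$ paths has an odd number of vertices, and so contains exactly one of these single vertices. The labels used therefore sum to zero, as do the elements of $T$. Each label is at most the element of $T$ that defines its vehicle's budget, so equality holds throughout. The labels form $T$, and we have a packing.

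All tour lengths are integers. A $(1+\ep)$-approximation with $\ep=1/(71b)$ therefore decides the packing instance, and both claims follow.
\end{proof}

\section{Conclusion}

We have determined the minor-closed classes on which {\sc Minimum Makespan Vehicle Routing} has a PTAS with many depots, and those on which it has a QPTAS with one depot. We did not obtain polynomial time for planar graphs with one depot. Whether a PTAS exists there remains open, although by Theorem~\ref{thm:noeptas} its exponent would have to depend on $\ep$.

\end{document}
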